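# Classification of analytic integrable equations on quad-graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify three-dimensionally consistent equations $y=F(x,u,v;\alpha,\beta)$ with an analytic right-hand side. Neither affine linearity, nor the full symmetry of the square, nor the tetrahedron property is assumed. We require instead that the equation reduce to $y=x$ at equal parameters, with a non-zero first order term, as all equations of the Adler–Bobenko–Suris list do. Up to point transformations, such an equation is elementary, or is one of the known multi-affine equations, or belongs to one of two families attached to a pencil of conics. In particular, the known constructions of non-multi-affine consistent equations are exhaustive in this class.

## 1. Introduction

An equation on a quadrilateral is three-dimensionally consistent if it can be imposed without contradiction on all faces of a cube. This property produces a zero curvature representation [BS, N], and it can be tested knowing nothing but the equation. It is therefore a natural basis for classification.

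The classification of Adler, Bobenko and Suris [ABS03] rests on three assumptions: the equation is affine in each field, it has the symmetry of the square, and it has the tetrahedron property. The last two were removed in [ABS09] for equations with non-degenerate biquadratics. Boll [B] removed the symmetry and the non-degeneracy, keeping the tetrahedron property. Hietarinta [H04, H19] found and searched for equations without that property. All these results concern multi-affine equations.

Consistent equations that are not multi-affine do exist. Kassotakis and Nieszporski [KN11, KN12] obtained them from potentials of Yang–Baxter maps, and Atkinson and Nieszporski [AN] found multi-quadratic ones. These examples come from special constructions. To our knowledge, it has not been determined what else is possible.

Here we answer this question for equations that are regular at equal parameters. The class is defined in Sect. 2, where the main result (Theorem 1) is stated. In Sect. 3 we show that consistency forces a projective structure on the fields, although none is assumed. Sect. 4 associates a Lie algebra of Laurent series with the equation. In Sect. 5 we determine this algebra and reconstruct the equation. Sect. 6 lists some open problems.

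## 2. Formulation of the problem; results

We consider equations
$$y=F(x,u,v;\alpha,\beta).\tag{1}$$
The fields $x,y$ sit at opposite vertices of a quadrilateral, and the edges $(x,u)$, $(x,v)$ carry the parameters $\alpha,\beta$. All variables range over complex discs, with one disc for $u,v$ and one for $\alpha,\beta$. We make three assumptions.

**1) Covariance.** The equation does not depend on the numbering of the two directions: $F(x,u,v;\alpha,\beta)=F(x,v,u;\beta,\alpha)$.

**2) Regularity.** There is an expansion
$$F=x+(\alpha-\beta)f(x,u,v;\beta)+(\alpha-\beta)^2f_2(x,u,v;\beta)+\dots,\qquad f\not\equiv0.$$
Its coefficients are meromorphic, and it converges near every point outside a proper analytic subset.

By 1), $f$ is antisymmetric in $u,v$. Every equation of [ABS03] satisfies 1) and 2): at $\alpha=\beta$ it turns into $(x-y)(u-v)=0$.

**3) Consistency.** Put $x_{ij}=F(x,x_i,x_j;\alpha_i,\alpha_j)$. There is a non-constant analytic function $x_{123}$ of $x,x_1,x_2,x_3$ which, for each $i$, is a function of $x_i,x_{ij},x_{ik}$, where $\{i,j,k\}=\{1,2,3\}$.

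This is required on some open subset of a polydisc, centred at a point with $\alpha_1=\alpha_2=\alpha_3$, in which the three series converge. The equations on the three faces through $x_{123}$ are not prescribed. Thus 3) is weaker than consistency of (1) with its own copies.

Two equations are *equivalent* if, near a generic point, they are related by invertible analytic changes
$$x\mapsto g_0(x),\quad u\mapsto g_1(u;\alpha),\quad v\mapsto g_1(v;\beta),\quad y\mapsto g_2(y;\alpha,\beta),$$
together with a common point change of the parameters.

To state the result we need some notation for conics. Let $Q_\alpha=A+\alpha B$ be a pencil, where $A,B$ are linearly independent symmetric $3\times3$ matrices and $\det Q_\alpha\not\equiv0$. We write $Q(X,Y)=X\cdot QY$ and $Q(X)=Q(X,X)$. On the cone over a conic $Q$, define a 1-form $\vartheta$ by
$$X\times dX=\vartheta\,QX .$$
For $X\in Q_\alpha$ and $Y\in Q_\beta$, let $X'\in Q_\alpha$ and $Y'\in Q_\beta$ be the second intersection points of the line $XY$ with these conics.

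**Theorem 1.** *Up to equivalence, the equations with the properties 1), 2), 3) are exactly those of the following three lists.*

**List L.** Here $c(\alpha,\beta)$ is an arbitrary holomorphic function with a simple zero along $\alpha=\beta$.

(L1) $\quad y=x+c(\beta,\alpha)u+c(\alpha,\beta)v$,

(L2) $\quad \dfrac{(y-\alpha)(x-\beta)}{(y-\beta)(x-\alpha)}=\dfrac{1+(\beta-\alpha)c(\beta,\alpha)u}{1+(\alpha-\beta)c(\alpha,\beta)v}$.

**List M.** This consists of (Q1)–(Q4) of [ABS03], the three equations below, and the equations obtained from these three by $x\leftrightarrow u$, $y\leftrightarrow v$.

(H1$^\varepsilon$) $\quad(x-y)(u-v)=(\alpha-\beta)(1+\varepsilon uv)$,

(H2$^\varepsilon$) $\quad(x-y)(u-v)=(\alpha-\beta)\big[x+u+v+y+\alpha+\beta+\varepsilon(2u+\alpha+\beta)(2v+\alpha+\beta)+\varepsilon(\alpha-\beta)^2\big]$,

(H3$^\varepsilon$) $\quad\alpha(xu+vy)-\beta(xv+uy)+(\alpha^2-\beta^2)\big(\delta+\varepsilon uv/(\alpha\beta)\big)=0$.

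**List C.** In both cases the auxiliary points $X\in Q_\alpha$, $Y\in Q_\beta$ are to be eliminated.

(C1) The fields are points of a fixed conic $C$ of the pencil, other than a double line. Each of the following triples is collinear:
$$(x,u,X),\qquad(x,v,Y),\qquad(u,y,Y'),\qquad(v,y,X').$$

(C2) For a fixed linear form $L\neq0$, let $\Phi_\alpha(X)=\int^X L\,\vartheta/B$ on $Q_\alpha$. Normalize it so that its values at the two points of a fixed secant line add up to zero. Then
$$x+u=\Phi_\alpha(X),\quad x+v=\Phi_\beta(Y),\quad u+y=\Phi_\beta(Y'),\quad v+y=\Phi_\alpha(X').$$

**Remarks.** 1) In (C1) and (C2) the fourth condition follows from the other three (Sect. 5).

2) The lists overlap. For the pencil of parabolas take $X=(p,p^2+\alpha)$ and $Y=(q,q^2+\beta)$. Then $q'=p+(\alpha-\beta)/(p-q)$ and
$$\Phi_\alpha=l_0p+l_1(p^2+\alpha)+l_2(p^3+3\alpha p).$$
The term $l_0p$ alone gives (H1). The other two terms give the models G1 and F1 of [KN12].

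3) Generic members of list C are not equivalent to multi-affine equations (end of Sect. 5).

4) Regularity is not among the hypotheses of [ABS03]. All equations found there satisfy it, but Theorem 1 says nothing about equations that do not.

**Bibliographical remarks.** List M is taken from [ABS03, ABS09, B]. Equation (L2) has the same shape as Hietarinta's equation [H04]. The map $(X,Y)\mapsto(X',Y')$ and its consistency are due to [ABS04]. For four distinct base points and smooth $C$, equation (C1) is the equation Q4\* of [AN]; this identification is Atkinson's [A]. The potentials in (C2) go back to [KN11, KN12]. What is new here is the completeness of the lists.

The proof borrows several ideas. Relation (3) below resembles the Gibbons–Tsarev systems of [OS], and the use of residues follows [BD]. Subalgebras complementary to the Taylor series, their multipliers, and their relation to pencils of Lie brackets are studied in [O, GS, S]. The algebras that occur here fall short of being complementary by one dimension.

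## 3. Classification: analysis

Put $\xi=-F_x/F_v$ and $\xi_{ij}=\xi(x,x_i,x_j;\alpha_i,\alpha_j)$. By regularity,
$$\xi=\frac1{(\beta-\alpha)f_v}+O(1).\tag{2}$$
Introduce the vector fields
$$V_i=\partial_x+\sum_{j\ne i}\xi_{ij}\,\partial_{x_j}.$$
The first integrals of $V_i$ are the functions of $x_i,x_{ij},x_{ik}$.

**Proposition 2.** *Consistency is equivalent to the existence of functions $\kappa_{ij}=\kappa_{ji}$ such that*
$$[V_i,V_j]=\kappa_{ij}(V_i-V_j).\tag{3}$$

*Proof.* Project the fields to the $(x,x_1,x_2)$-space. The projection of $V_3$ is a combination of those of $V_1,V_2$ only if $\xi_{31}/\xi_{21}+\xi_{32}/\xi_{12}=1$. This is impossible, since only the first term has a pole at $\alpha_3=\alpha_1$. So the $V_i$ are independent and $V_3x_{12}\neq0$.

If $x_{123}$ exists, it is annihilated by all $V_i$, and hence is independent of $x_{12}$. Then $V_1,V_2$ span the tangent planes to the common level sets of $x_{12}$ and $x_{123}$. Their commutator is therefore a combination of $V_1,V_2$. It annihilates $x$, which gives (3).

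Conversely, (3) makes the span of the $V_i$ integrable, and its first integral serves as $x_{123}$. ∎

The components of (3) read
$$\kappa_{12}=-V_1\log\xi_{21}=-V_2\log\xi_{12},\qquad V_1\xi_{23}-V_2\xi_{13}=\kappa_{12}(\xi_{13}-\xi_{23}).\tag{4}$$
These are identities between Laurent series in the differences of parameters, with meromorphic coefficients. They therefore hold at all generic points. From now on we move to generic points and shrink the discs without further notice.

Put $x_1=u$, $x_2=v$ and let $\alpha_1\to\alpha_2=\alpha$. The leading coefficients of $\xi_{12},\xi_{21},\kappa_{12}$ with respect to $1/(\alpha_2-\alpha_1)$ are $1/f_v$, $1/f_u$ and $f_{uv}/(f_uf_v)$. The residue of the last equation in (4) shows that $a(u)=\xi(x,u,x_3;\alpha,\alpha_3)$ satisfies
$$\partial_u\partial_v\big[(a(u)-a(v))f\big]=f_{uv}\,(a(u)-a(v))+f_v\,a'(u)-f_u\,a'(v)=0.\tag{5}$$

**Proposition 3.** *If $f_{uv}\equiv0$, the equation is equivalent to (L1) or (L2). Both of these are consistent.*

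*Proof.* Now $f=S(u)-S(v)$, and (5) gives $a'(u)/S'(u)=-a'(v)/S'(v)$. Thus $a'=0$, so $\xi_{ij}$ does not depend on $x_i$. By (4), $\kappa_{ij}$ depends only on $x$ and the parameters. Hence
$$\xi_{ij}=\varphi_{ij}(x)\,l_{ij}(x_j),\qquad\varphi_{ij}=\varphi_{ji},\qquad\theta_{ij}:=\partial_x\log\varphi_{ij}=-\kappa_{ij},$$
with $\varphi$ regular and non-zero on the diagonal. Choose the coordinate $x_j$ so that $l_{ij}=1/(\alpha_j-\alpha_i)+O(1)$. The last equation in (4) becomes
$$(\theta_{23}-\theta_{12})\varphi_{23}l_{23}-(\theta_{13}-\theta_{12})\varphi_{13}l_{13}+\varphi_{13}\varphi_{23}(l_{13}l_{23}'-l_{13}'l_{23})=0.\tag{6}$$
Its residue at $\alpha_1=\alpha_3$ gives
$$l_{ij}=k_{ij}x_j+a_{ij},\qquad k_{ij}\varphi_{ij}=\theta_{jj}-\theta_{ij}.$$

If $k\equiv0$, then $\theta$ does not depend on the parameters. A change of $x$ makes $\xi_{ij}$ constant in the fields, and we obtain (L1).

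If $k\not\equiv0$, then $l_{13}$ and $l_{23}$ are linearly independent, because their Wronskian has a pole at $\alpha_1=\alpha_3$. The coefficient of $l_{23}$ in (6) gives
$$\theta_{23}-\theta_{12}=k_{13}\varphi_{13}=\theta_{33}-\theta_{13}.$$
Put $\alpha_2=\alpha_1$ and $\tau_i=-\theta_{ii}/2$. We find $\theta_{ij}=-\tau_i-\tau_j$ and $k_{ij}\varphi_{ij}=\tau_i-\tau_j$. The logarithmic derivative of the last relation shows that $\tau_x+\tau^2$ is independent of $\alpha$.

So the $(-\tfrac12)$-densities $\varphi_{ii}^{-1/2}$ all solve one equation $\psi_{xx}=U(x)\psi$. Taking a ratio of two solutions as the new $x$, we get $\tau=1/(x-e(\alpha))$. The function $e$ is non-constant, and we take it as the parameter. Then
$$\xi=\frac{(\alpha-\beta)v+1/c(\alpha,\beta)}{(x-\alpha)(x-\beta)},$$
which integrates to (L2). In both cases the functions found satisfy (6), and hence (3). ∎

From now on $f_{uv}\not\equiv0$. Fix generic $x,\alpha$, and let $E$ be the space of meromorphic solutions $a$ of (5).

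**Lemma 4.** *There are a coordinate $w=w(u)$ and a polynomial $\rho(w)$ of degree at most 2 such that $E=\{p(w)/\rho(w):\deg p\le2\}$. With $w_1=w(u)$ and $w_2=w(v)$,*
$$\frac{\partial f}{\partial w_2}=-\frac{2\rho(w_1)}{(w_1-w_2)^2}.\tag{7}$$

*Proof.* For fixed $v$, (5) is a first order ODE in $u$ with the parameters $a(v),a'(v)$. So $\dim E\le3$. The space $E$ contains the constants. By (2), it also contains the non-constant functions $c_z(u)=1/f_v(u,z)$.

Take a non-constant $a\in E$. The function $(a(u)-a(v))f$ is symmetric and has zero mixed derivative, so
$$f=\frac{g(u)+g(v)}{a(u)-a(v)},\qquad g\not\equiv0.$$
Thus $f$ has a simple pole on the diagonal, and $c=c_z$ has a double zero at a generic point $u=z$. Therefore $1,a,c$ is a basis of $E$.

Write $(c(u)-c(v))f=h(u)+h(v)$ and eliminate $f$. With $p\wedge q=p(u)q(v)-p(v)q(u)$, the result is
$$c\wedge g-a\wedge h+1\wedge(ah-cg)=0.$$
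By Cartan's lemma, $(g,-h,ah-cg)=(c,a,1)H$ for a constant symmetric matrix $H\ne0$. Consequently $(c,a,1)H(c,a,1)^T=0$. So the curve $(c:a:1)$ lies on a conic, which is smooth because $1,a,c$ are independent. A rational parameter $w$ on this conic gives the description of $E$.

The double zero of $c_z$ now implies
$$f_{w_2}=\frac{\rho(w_1)}{k(w_2)(w_1-w_2)^2},\qquad f_{w_1}=-\frac{\rho(w_2)}{k(w_1)(w_1-w_2)^2},$$
the second formula by antisymmetry. Equality of the mixed derivatives forces $k$ to be constant. Rescaling $\rho$ gives (7). ∎

The construction is holomorphic in $x,\alpha$, since one may take $a,c$ among the $c_z$. We pass to the coordinates $x$ and $w_i=w(x,x_i;\alpha_i)$, and write $\partial_i=\partial/\partial w_i$ and $\rho_i=\rho(x,w_i;\alpha_i)$.

**Proposition 5.** *The fields $W_i=\rho_iV_i$ have the form*
$$W_i=\rho_i\partial_x+P_i\partial_i+\sum_{k\ne i}R_{ik}\partial_k,\qquad R_{ik}=R(x,w_i,w_k;\alpha_i,\alpha_k).$$
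*Here $R$ is biquadratic in $w_i,w_k$, and*
$$R=-\frac{(w_i-w_k)^2}{2(\alpha_k-\alpha_i)}+\text{holomorphic},\qquad P_i=R(x,w_i,w_i;\alpha_i,\alpha_i).\tag{8}$$
*Moreover,*
$$[W_1,W_2]=(\partial_2R_{12})W_2-(\partial_1R_{21})W_1.\tag{9}$$

*Proof.* Put $\eta_{ik}=V_iw_k$ and $R_{ik}=\rho_i\eta_{ik}$. As a function of $x_i$, $\eta_{ik}$ belongs to $E$, so $R_{ik}$ is quadratic in $w_i$. Its pole is given by (2) and (7).

The $\partial_3$-component of (3) is $V_1\eta_{23}-V_2\eta_{13}=\kappa_{12}(\eta_{13}-\eta_{23})$. Take its residue at $\alpha_3=\alpha_1$. There $\eta_{21}=b(w_1)$ and $\eta_{23}=b(w_3)$ with one and the same function $b$, and we obtain
$$\kappa_{12}=b'(w_3)-2\,\frac{b(w_1)-b(w_3)}{w_1-w_3}+V_2\log\rho_1 .$$
The left-hand side does not depend on $w_3$. Letting $w_3\to w_1$ gives $\kappa_{12}=V_2\log\rho_1-\partial_1\eta_{21}$. Comparing the two expressions, we find
$$b'(w_1)+b'(w_3)=2\,\frac{b(w_1)-b(w_3)}{w_1-w_3}.$$
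Hence $b$ is quadratic, and $R$ is biquadratic. By symmetry, also $\kappa_{12}=V_1\log\rho_2-\partial_2\eta_{12}$. These two formulas for $\kappa_{12}$ turn (3) into (9).

The $\partial_1$-component of (9) is
$$\rho_1\partial_xR_{21}-\rho_2\partial_xP_1+2P_1\partial_1R_{21}-R_{21}\partial_1P_1+R_{12}\partial_2R_{21}-R_{21}\partial_2R_{12}=0.\tag{10}$$
The coefficient of $1/(\alpha_2-\alpha_1)$ in it equals
$$2(w_1-w_2)\big(P_1-R(x,w_1,w_1;\alpha_1,\alpha_1)\big)+O\big((w_1-w_2)^2\big).$$
This proves the formula for $P_i$. ∎

The pair $(\rho,R)$ thus determines the fields $V_i$. It also determines the equation up to equivalence. Indeed, $u$ is a first integral of $V_1$ in the $(x,w_1)$-plane, and $y$ is a common first integral of $V_1,V_2$ in the $(x,w_1,w_2)$-space.

## 4. The Lie algebra of an equation

Let $\mathfrak s\cong\mathfrak{sl}_2$ be the space of polynomials of degree at most 2, regarded as vector fields. Put
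$$[p,q]=pq'-p'q,\qquad(p,q)=p'q'-pq''-p''q .$$
The form is invariant, $(p,p)$ is the discriminant of $p$, and
$$[a,[b,c]]=(a,b)c-(a,c)b.\tag{11}$$
The elements $n_w(z)=-\frac12(z-w)^2$ satisfy
$$(n_w,p)=p(w),\qquad[p,n_w]=p'(w)\,n_w-p(w)\,\partial_wn_w.\tag{12}$$

We regard $\rho(\alpha)$ as an element of $\mathfrak s$. Define an operator $R(\alpha,\gamma)$ on $\mathfrak s$ by $R(\alpha,\gamma)n_w=R(x,w,\cdot\,;\alpha,\gamma)$. By (8), $R(\alpha,\gamma)-1/(\gamma-\alpha)$ is holomorphic. For $e\in\mathfrak s$, possibly depending on $x$, put
$$D_e(\alpha)=\rho_e(\alpha)\,\partial_x+R(\alpha,\gamma)e,\qquad\rho_e(\alpha)=(\rho(\alpha),e).$$
This is a vector field in the $(x,w_3)$-plane, depending on $\gamma=\alpha_3$. By (12), the $x$- and $w_3$-components of (9) say that, for constant $e,e'$,
$$[D_e(\alpha),D_{e'}(\beta)]=D_{[R(\alpha,\beta)e,\,e']}(\beta)+D_{[e,\,R(\beta,\alpha)e']}(\alpha).\tag{13}$$

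The coordinate $w$ may be changed by a Möbius transformation depending on $x$ and the parameter. We call this a gauge transformation. For any holomorphic $N(x;\gamma)\in\mathfrak s$, solving a linear ODE gives a gauge transformation that turns $\partial_x+N$ into $\partial_x$. It replaces $R(\alpha,\gamma)e$ by $R(\alpha,\gamma)e-\rho_e(\alpha)N(\gamma)$, up to orthogonal changes of frame at $\alpha$ and $\gamma$.

Fix a generic $\alpha_0$, and put $t=\gamma-\alpha_0$ and $\rho_0=\rho(\alpha_0)\ne0$. Let $\mathbb F$ be the field of meromorphic functions of $x$. From now on $\mathfrak s$ has scalars $\mathbb F$. The *order* of a Laurent series in $t$ is the order of its pole.

Let $\mathcal A$ be the $\mathbb F$-span of the Taylor coefficients of all $D_e(\alpha)$ at $\alpha=\alpha_0$. The $k$-th coefficient has principal part $e/t^{k+1}$. So an element of $\mathcal A$ is determined by its principal part, and the principal part is arbitrary.

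The right-hand side of (13) is a divided difference of $D_{[e,e']}$ plus a combination of the $D$'s with holomorphic coefficients. Hence $\mathcal A$ is closed under commutators. Let $\mathcal K\subset\mathfrak s((t))$ consist of the elements of $\mathcal A$ with no $\partial_x$-component. The following facts are immediate.

- $\mathcal K$ is a Lie algebra over $\mathbb F$, and $\mathcal K\cap\mathfrak s[[t]]=0$.
- The leading coefficients of its elements of order 1 fill the plane $\rho_0^\perp$. In each order $\ge2$ they are arbitrary. So the elements of order $\le n$ form a space of dimension $3n-1$.
- For any $m$ with $(\rho_0,m)=1$, the element $D=D_m(\alpha_0)=\partial_x+M$, where $M=m/t+\dots$, acts on $\mathcal K$ by $Da=a_x+[M,a]$. Moreover $\mathcal A=\mathcal K+\mathbb FD$.

Let $\mathcal S\subset\mathbb F((t))$ be the span of $1$ and of all products $(a,b)$ with $a,b\in\mathcal K$.

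**Lemma 6.**

*(a) $\mathcal S$ is stable under $\partial_x$ and has elements of every order $\geq2$.*

*(b) The ring generated by $\mathcal S$ contains no non-zero element of $t\mathbb F[[t]]$.*

*(c) $\mathcal S\,[\mathcal K,\mathcal K]\subset\mathcal K$.*

*Proof.* (a) We have $\partial_x(a,b)=(Da,b)+(a,Db)$. The form does not vanish identically on the plane $\rho_0^\perp$, which gives order 2. Higher orders are obtained by pairing an element of order 1 with an element of order $\ge2$.

(b) Let $\mathcal T\neq0$ be the span of the triple products $\langle a,b,c\rangle=([a,b],c)$ of elements of $\mathcal K$. From (11),
$$\sum_{\text{cyclic in }a,b,c}[a,[[b,c],d]]=2\langle a,b,c\rangle\,d .$$
So $\mathcal T\mathcal K\subset\mathcal K$. The operator $T=\operatorname{ad}a\operatorname{ad}b$ has trace $2(a,b)$, whence
$$\langle Tp,q,r\rangle+\langle p,Tq,r\rangle+\langle p,q,Tr\rangle=2(a,b)\langle p,q,r\rangle .$$
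So $\mathcal S\mathcal T\subset\mathcal T$. Suppose a non-zero $\phi\in t\mathbb F[[t]]$ belonged to the ring. For large $n$, the set $\phi^n\mathcal T\mathcal K\subset\mathcal K$ would then contain a non-zero regular series, which is impossible.

(c) Bracket (11) with $d$. This shows that the class of $(a,b)[c,d]$ modulo $\mathcal K$ is symmetric in $a,b,c$. For $a=b=c$ it is the class of $(\operatorname{ad}a)^3d$, which is zero. Polarization finishes the proof. ∎

The classification now splits according to whether $\mathcal S$ has an element of order 1.

## 5. Classification: synthesis

**Proposition 7.** *If $\mathcal S$ has no element of order 1, the equation is equivalent to one from list M.*

*Proof.* **Step 1: $R$ can be made skew and independent of $x$.** By Lemma 6, $\mathcal S$ has a basis consisting of $1$ and series $t^{-k}+c_kt^{-1}+O(t)$, $k\ge2$. Their $x$-derivatives lie in $\mathcal S$, so the $c_k$ are constants. The series $\omega=1-\sum c_kt^{k-1}$ satisfies $\operatorname{Res}\phi\,\omega\,dt=0$ for all $\phi\in\mathcal S$.

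This series converges. To see this, choose a holomorphic $e(x;\alpha)\perp\rho(\alpha)$ with $(e,e)\neq0$. The Taylor coefficients of $D_{e(\alpha)}(\alpha)$ lie in $\mathcal K$. Apply the residue condition to the scalar square of this series. It gives
$$(e,e)\,\omega'+2(e,re)\,\omega=0,$$
where $r(\alpha)$ is the constant term of $R(\alpha,\gamma)$ at $\gamma=\alpha$. This is an ODE with convergent coefficients. We change the parameter so that $\omega\,dt=d\gamma$.

Define a symmetric form $\sigma$ on $\mathcal A$ by applying $\operatorname{Res}(\cdot,\cdot)\,d\gamma$ to the $\mathfrak s$-components. Its generating function is
$$\sigma\big(D_e(\alpha),D_{e'}(\beta)\big)=(R(\alpha,\beta)e,e')+(e,R(\beta,\alpha)e').$$
The form vanishes on $\mathcal K$, which is the kernel of the functional $\rho$. Therefore the right-hand side equals
$$\rho_e(\alpha)\,(N(\beta),e')+(N(\alpha),e)\,\rho_{e'}(\beta),$$
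where the holomorphic function $N$ is defined by $(N(\beta),e')=\sigma(D,D_{e'}(\beta))-\frac12\sigma(D,D)\rho_{e'}(\beta)$.

Gauging $N$ away, we obtain $R_{12}=-R_{21}$. Then $P=0$ by (8), and (10) gives $\partial_xR=0$. The constant term $r(\alpha)$ is now antisymmetric, and a gauge transformation independent of $x$ removes it.

**Step 2: $R$ is determined by a constant operator.** We now have
$$R(\alpha,\gamma)=\frac1{\gamma-\alpha}+\sum_{k\ge1}r_k(\alpha)(\gamma-\alpha)^k .$$
In the limit $\beta\to\alpha$, (13) becomes
$$[D_e,D_{e'}]=\partial_\alpha D_{[e,e']}.\tag{14}$$
Every operator $T$ on $\mathfrak s$ satisfies $[Te,e']+[e,Te']=(\operatorname{tr}T-T^{\top})[e,e']$. So the $\mathfrak s$-component of (14) gives, with $r_0=0$,
$$(k+1)r_{k+1}-r_{k+1}^{\top}+\operatorname{tr}r_{k+1}=r_k'+(\text{terms quadratic in }r_1,\dots,r_{k-1}).$$
For $k=0$ this says that $J=r_1$ is symmetric and traceless. For $k\ge1$ the operator on the left has eigenvalues $k$, $k+2$, $k+3$, so it is invertible. In particular $r_2=J'$.

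Skewness of $R$ gives $r_2+r_2^{\top}=J'$, and hence $J'=0$. Thus $R$ is determined by the constant operator $J$, or equivalently by the quartic $j(w)=(Jn_w,n_w)$.

**Step 3: the equation is determined by one biquadratic.** Put $a=\rho(x,w;\alpha)$, and let $[\cdot,\cdot]_x$ be the bracket of vector fields in $x$. Since $n_w=[\partial_wn_w,n_w]$, equation (14) gives
$$a_\alpha=[a_w,a]_x.\tag{15}$$
Take $e=e'=n_w$ in (13). At first order in $\beta-\alpha$, its $x$-component is
$$[a,a_\alpha]_x=2\rho_{[Jn_w,n_w]}=j'a-2ja_w .$$
Thus $[a,[a,a_w]_x]_x=2ja_w-j'a$. On expansion, this says precisely that
$$\frac{a_x^2-2aa_{xx}-2j}{a^2}$$
does not depend on $w$.

The quotient $(a_x^2-2aa_{xx})/a^2$ is twice the Schwarzian derivative of $\int dx/a$. So a change of $x$ makes the displayed expression vanish at $\alpha=\alpha_0$. Differentiating in $x$ then shows that $h=\rho(x,w;\alpha_0)$ is quadratic in $x$, with discriminant $2j(w)$.

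By Step 2 and (15), the biquadratic $h\neq0$ determines $R$ and $\rho$. Rescaling the parameter multiplies $h$ by an arbitrary constant.

**Step 4: every biquadratic occurs in list M.** For an equation $Q=0$ of list M, we have
$$\xi=-\frac{G(u,v)}{k(\alpha,\beta)\,h(x,u;\alpha)},\qquad G=Q_xQ_y-QQ_{xy},\qquad kh=Q_vQ_y-QQ_{vy}.$$
Here $h$ is the edge biquadratic, and $k$ is antisymmetric with a simple zero at $\alpha=\beta$ [ABS03, B]. The polynomial $G$ is symmetric under $(u,\alpha)\leftrightarrow(v,\beta)$, and at $\alpha=\beta$ it is proportional to $(u-v)^2$.

After a change of the parameter, these data have the form reached in Step 1, with $w=u$, $\rho=h$ and $R=-G/k$. The discriminant of $h$ in $x$ equals that of $R$ in $v$ [ABS03, Lemma 4]. The latter is $(Rn_w,Rn_w)$, which tends to $2j$ on the diagonal. So this is the equation determined by $h$ in Step 3.

It remains to list the biquadratics up to Möbius transformations of $x$ and $w$ and up to a constant factor. If $h$ has no factor $x-c$ or $w-c$ with $c\in\mathbb{CP}^1$, it is an edge biquadratic of one of (Q1)–(Q4) [ABS09, Theorem 2 and Sect. 5].

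Otherwise, possibly after interchanging $x$ and $w$, we may assume $h=xg_1(w)+g_0(w)$. Reducing $g_1$ and $g_0$ brings $h$ to one of
$$1,\quad1+w^2,\quad x+w,\quad x+w^2,\quad xw,\quad xw+1,\quad xw+1+w^2 .$$
The edge biquadratics of (H1$^\varepsilon$), (H2$^\varepsilon$), (H3$^\varepsilon$) are
$$1+\varepsilon w^2,\qquad x+w+\alpha+2\varepsilon(w+\alpha)^2,\qquad xw+\delta\alpha+\varepsilon w^2/\alpha .$$
They cover all seven cases. The substitution $x\leftrightarrow u$, $y\leftrightarrow v$ interchanges $x$ and $w$. ∎

**Proposition 8.** *If $\mathcal S$ has an element of order 1, the equation is equivalent to (C1) or (C2).*

*Proof.* Normalize this element as $\lambda=t^{-1}+O(t)$. By Lemma 6, $\lambda_x=0$. It is a finite combination of convergent series, so we may change the parameter to have $\alpha_0=0$ and $\lambda=1/t$. Lemma 6(a,b) then gives
$$\mathcal S=\mathcal O:=\mathbb F[\lambda].$$

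Call a *lattice* a $D$-stable Lie algebra $\mathcal G$, with $\mathcal K\subset\mathcal G\subset\mathfrak s((t))$, which is a free $\mathcal O$-module of rank 3. Choose a basis $g_1,g_2,g_3$ with the smallest sum of orders. Its leading coefficients are linearly independent. Let $k_1\le k_2\le k_3$ be the orders and $k$ their sum.

Write $[g_1,g_2]=\sum_jq_{3j}g_j$, and cyclically. Let $G$ be the Gram matrix of the basis, and put $d=\langle g_1,g_2,g_3\rangle$. Then $qG=d\cdot 1$ and $\det G=-d^2$. Hence $q$ is symmetric, and
$$\det q=-d,\qquad G=-\operatorname{adj}q.\tag{16}$$
So $d$ is a polynomial of degree $k$. Its roots are constants, because $D$-stability gives $d_x\in\mathcal Od$. Using (16), and counting elements of order $\le n$ for large $n$, we find
$$\dim\mathcal G/[\mathcal G,\mathcal G]=k,\qquad\dim\mathcal G/\mathcal K=4-k.\tag{17}$$
Since $\lambda\in\mathcal S$, we also have:

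$(*)$ The entries of $G$ are not all divisible by one square $(\lambda-\lambda_0)^2$.

**Step 1: there is a lattice with $k=3$.** Scalar products with three independent elements of $\mathcal K$ embed $\mathcal O\mathcal K$ in $\mathcal O^3$. So $\mathcal O\mathcal K$ is a lattice. By Lemma 6(c), its commutator algebra lies in $\mathcal K$, and (17) gives $4-k\le k$.

If $k=2$, then $\mathcal K$ equals that commutator algebra. It is then an $\mathcal O$-module, which forces $k=4$, a contradiction. Hence $k=3$ or $k=4$.

Suppose $k=4$, so that $\mathcal K$ itself is a lattice. Let $\lambda_0$ be a root of $d$. The three-dimensional Lie algebra $\mathcal K/(\lambda-\lambda_0)\mathcal K$ differs from its commutator algebra, so it is solvable. It has a basis annihilated by $D$, obtained by solving a linear ODE. In this basis the structure constants are complex numbers.

By Lie's theorem, there is therefore a one-dimensional ideal spanned by a class annihilated by $D$. If $g\in\mathcal K$ represents this class, then $\mathcal K+\mathbb F\,g/(\lambda-\lambda_0)$ is a lattice with $k=3$.

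**Step 2: such a lattice $\mathcal G$ has orders $(1,1,1)$.** The inclusion $\mathcal K\subset\mathcal G$ gives $k_2\le1$ and $k_3\le2$. The only other possibility is thus $(0,1,2)$. In that case let $s=g_1=s_0+O(t)$.

The coefficients of $t^{-1}$ in the elements of $\mathcal G$ of order $\le1$ fill a plane. This plane contains $s_0$ and must be $\rho_0^\perp$. The various choices of $D$ differ by elements of $\mathcal K$, so all of them preserve $\mathcal G$. Hence $[m,s_0]\in\rho_0^\perp$ whenever $(\rho_0,m)=1$.

It follows that $[s_0,\rho_0]=0$, so $s_0$ is proportional to $\rho_0$. Thus $(s_0,s_0)=0$ and $(m,s_0)\ne0$. The polynomial $(s,s)$ has degree at most 0 in $\lambda$, so it vanishes.

The elements $s,Ds,D^2s$ have orders $0,1,2$. Their leading coefficients $s_0$, $[m,s_0]$, $[m,[m,s_0]]$ are independent. They therefore form a basis of $\mathcal G$. Put $\mu=(Ds,Ds)$. Differentiating $(s,s)=0$ gives
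$$(s,Ds)=0,\qquad(s,D^2s)=-\mu,\qquad(Ds,D^2s)=\mu_x/2 .$$
So $d^2=-\det G=\mu^3$. Hence $\mu$ is a multiple of $(\lambda-\lambda_0)^2$, with constant $\lambda_0$.

All products of $Ds$ with elements of $\mathcal G$ are then divisible by $(\lambda-\lambda_0)^2$. So is the remaining entry
$$(D^2s,D^2s)=\mu_{xx}/2-(Ds,D^3s).$$
This contradicts $(*)$.

**Step 3: the pencil.** By Step 2, $\mathfrak s((t))=\mathcal G\oplus\mathfrak s[[t]]$. Let $N$ be the component of $M$ in $\mathfrak s[[t]]$. It converges, because $\mathcal G$ has a basis of convergent series. The derivation $\partial_x+\operatorname{ad}N$ preserves $\mathcal G$.

After gauging $N$ away, $\mathcal G$ is stable under $\partial_x$, and $\mathcal A\subset\mathbb F\partial_x+\mathcal G$. Choose the basis $g_a$ with constant leading coefficients. Then $\partial_xg_a\in\mathcal G\cap\mathfrak s[[t]]=0$.

Use the holomorphic frame $tg_a$ to identify $\mathfrak s$, at the parameter value $\gamma=t$, with $\mathbb C^3$. The entries of $q$ have degree at most 1 in $\lambda$. So the bracket becomes
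$$[p,p']=Q_\gamma(p\times p'),\qquad Q_\gamma=tq=A+\gamma B,\qquad\det A\neq0.$$
The matrices $A,B$ are independent, by (16) and $(*)$. In this frame
$$R(\alpha,\gamma)\,p=\frac p{\gamma-\alpha}.$$
Indeed, the difference of the two sides is holomorphic, and its Taylor coefficients in $\alpha$ lie in $\mathcal G$.

By (16), the null vectors are $n=Q_\gamma X$ with $Q_\gamma(X)=0$. This identifies the $w$-line with the conic $Q_\gamma$. A vector field $p\in\mathfrak s$ moves $n$ by $-[p,n]$ modulo $n$, see (12). So $\dot X=Q_\gamma X\times p$ modulo $X$, that is, $\vartheta(\dot X)=X\cdot p$.

Write $Q_i=Q_{\alpha_i}$, and let $X_i\in Q_i$ correspond to $w_i$. Then $W_i$ acts by
$$\vartheta(\dot X_k)=\frac{Q_i(X_i,X_k)}{\alpha_k-\alpha_i}\quad(k\ne i),\qquad\vartheta(\dot X_i)=-\frac12B(X_i).\tag{18}$$
The second formula is the limit (8) of the first. Here one uses $2Q_\alpha(X,\partial_\alpha X)=-B(X)$, which follows by differentiating $Q_\alpha(X)=0$.

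**Step 4: the action on $x$.** Write $\rho_p(\alpha)=p\cdot\varrho(x;\alpha)$. The $x$-component of (13) is
$$[\,p\cdot\varrho(\alpha),\;p'\cdot\varrho(\beta)\,]_x=(p\times p')\cdot\frac{Q_\beta\varrho(\beta)-Q_\alpha\varrho(\alpha)}{\beta-\alpha}.\tag{19}$$
Taking $p'=p$ shows that $p\cdot\varrho(\beta)/p\cdot\varrho(\alpha)$ does not depend on $x$. There are two cases.

(i) For generic $\alpha$, the components of $\varrho(\cdot\,;\alpha)$ are proportional functions of $x$. Then we can choose $x$ so that $\varrho$ is independent of $x$. By (19), $Q_\alpha\varrho(\alpha)$ is a constant vector, which we call $-L/2$. So $W_i$ acts on $x$ by
$$\dot x=-\tfrac12L(X_i).\tag{20}$$

(ii) For generic $\alpha$, the linear map $p\mapsto p\cdot\varrho(\cdot\,;\alpha)$ has rank at least 2. Comparing $p$, $p'$ and $p+p'$ shows that the above ratio is independent of $p$ as well. Thus $\varrho=Z(x)/l(\alpha)$, and (19) reads
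$$(\beta-\alpha)\,Z\times Z_x=\big(l(\alpha)Q_\beta-l(\beta)Q_\alpha\big)Z .$$
Differentiating twice in $\beta$ gives $l=l_0+l_1\alpha$. Then $Z\times Z_x=CZ\neq0$, where $C=l_0B-l_1A$. So $Z(x)$ is a moving smooth point of the conic $C$ of the pencil, with $\vartheta=dx$. The field $W_i$ acts by
$$\vartheta(\dot Z)=\frac{Q_i(X_i,Z)}{l(\alpha_i)},\qquad\text{where }\;C=l(\alpha_i)B\ \text{ on }Q_i.\tag{21}$$

**Step 5: first integrals.** Let $X\in Q_1$ and $Z\in C$ move according to (18) and (21). The line $XZ$ meets $C$ again at $Z'=C(X)Z-2C(X,Z)X$. From the definition of $\vartheta$,
$$\frac d{d\tau}(X\times Z)\cdot Z'=-C(X,Z)\big(2\vartheta(\dot X)\,Q_1(X,Z)+C(X)\,\vartheta(\dot Z)\big)=0 .$$
So the line rotates about $Z'$, and $Z'$ is a first integral of $W_1$.

The same computation applies to $C=Q_2$, with $l=\alpha_2-\alpha_1$. Writing $X=X_1$ and $Y=X_2$, we conclude that $W_1$ preserves $Y'$. Likewise $W_2$ preserves $X'$.

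In case (ii), identify $x$ with $Z(x)$. The points $u,v\in C$ defined in (C1) are first integrals of $W_1,W_2$ respectively. Let $y$ be the second intersection of the line $uY'$ with $C$. It is a first integral of $W_1$.

By Desargues' involution theorem, the conics through $x,u,y,v$ cut an involution on the line $XY$. So do the conics of our pencil. The two involutions share the pair $\{Y,Y'\}$ and the pair cut out by $C$, so they coincide. Hence the line $vy$ passes through $X'$, and $y$ is a first integral of $W_2$ too. This is (C1).

In case (i), formulas (18) and (20) show that $u=\Phi_\alpha(X)-x$ and $v=\Phi_\beta(Y)-x$ are first integrals of $W_1,W_2$ respectively. Consider the forms $L\vartheta/B$ on $Q_\alpha$ and $-L\vartheta/B$ on $Q_\beta$. Up to a common constant, they are the Poincaré residues of $L/(Q_\alpha Q_\beta)$. Abel's theorem for the quartic $Q_\alpha Q_\beta=0$, with our normalization of $\Phi$, gives
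$$\Phi_\alpha(X)+\Phi_\alpha(X')=\Phi_\beta(Y)+\Phi_\beta(Y').$$
So $y=\Phi_\beta(Y')-u=\Phi_\alpha(X')-v$ is a common first integral. This is (C2). ∎

**Proof of Theorem 1.** Propositions 3, 7 and 8 show that the lists are exhaustive. It remains to check that their members satisfy 1)–3).

For list L, properties 1) and 2) are evident, and 3) is part of Proposition 3. For list M, properties 1) and 2) follow from Step 4 of Proposition 7, and consistency is proved in [ABS03] and [B, Theorem 3.6].

For list C, take $X$ and $Y$ in a small arc. Covariance follows from the two closure statements in Step 5. The point $Y'$ depends rationally on $X,Y,\alpha,\beta$, and it equals $X$ when $\alpha=\beta$ and $X\ne Y$. So $F$ has an expansion as in 2). By (18), $\xi$ has a simple pole, and therefore $f\not\equiv0$.

For consistency we use the theorem of [ABS04]: for three smooth conics of a pencil, the map $(X,Y)\mapsto(X',Y')$ is three-dimensionally consistent. It extends $X_1,X_2,X_3$ to points on all twelve edges of the cube. Transport $x$ along the edges by the rule (C1) or (C2). By Step 5 the transport closes around each face, up to an additive constant depending on the branches in (C2). The value obtained at the eighth vertex is the required $x_{123}$. ∎

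**Remark.** We can now justify Remark 3 of Sect. 2. For a multi-affine equation with $f_{uv}\not\equiv0$, the space $E$ consists of quadratics in $u$ divided by a fixed quadratic. So $w$ is a Möbius function of $u$, and $P/\rho=\partial_xw$ is a polynomial of degree at most 2 in $w$. Thus $\rho$ divides $P$, and this property is gauge invariant.

In list C, by (18), $P$ vanishes only at the base points of the pencil. The zeros of $\rho$ lie on the line $L$, or on the polar of $x$. Hence (C1) with smooth $C$ is not equivalent to a multi-affine equation. Neither is (C2) when $L$ avoids the base points.

## 6. Conclusions and perspectives

For equations regular at equal parameters, much of the structure usually assumed is a consequence of consistency. Outside list L, the algebra $\mathfrak{sl}_2$ appears by itself, and the coefficients $R_{ik}$ are necessarily biquadratic. The equations beyond list M all come from a pencil of conics, through either a chord construction or an abelian integral.

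Two questions remain open. The first is to treat families in which $F-x$ vanishes to higher order at $\alpha=\beta$, or does not vanish there at all. The second is to classify analytic consistent systems on a single cube, with no parameters. The commutation relations (3) still hold in that setting, but there is no diagonal on which to take residues.
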